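# A short proof of the recurrence criterion for a random flight process in a gravitational field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random flight process associated to a Lorentz gas in a gravitational field, with scatterer density a power of the depth. Burdzy and Rizzolo determined, outside a family of critical cases, when the height of the particle is recurrent. We give a short proof of their theorem by applying the generator of the velocity to an explicit function. The proof needs no asymptotics for the free flights, and it shows that the process is neighborhood recurrent in the remaining critical cases.

## 1. Introduction

We consider a particle that falls under gravity and, at random times, is sent in a new direction without loss of speed. Random flights of this kind describe the Boltzmann–Grad limit of a Lorentz gas with Poisson scatterers; see [14] for this limit and [6] for a survey. The question is whether the particle keeps returning to the height from which it was dropped.

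Chernov and Dolgopyat [3] proved recurrence for the periodic Galton board in two dimensions. For the random flight process with constant scatterer density, Ravishankar and Triolo [13] found a diffusion limit. Burdzy and Rizzolo [2] classified recurrence and transience for power function densities in all dimensions, leaving open the critical exponent when $d\ge4$. Their analysis of the free path was carried over to other fields in [7].

The proof in [2], which is the only one we know of, applies Lamperti's criteria [8] to the chain of heights at reflection times. The increments of this chain are not explicit. One has to find the limit law of the duration of a flight, bound its moments uniformly, and compute its correlation with the direction of the flight. Constant density in dimension three calls for a further estimate on rates of convergence. We stay in continuous time, where the generator is explicit, and replace all of these steps by the differentiation in Lemma 3.1.

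### 1.1. The model

Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis of $\mathbb R^d$ and let $\sigma$ be the uniform probability measure on the unit sphere $\mathbf S^{d-1}$, where $\mathbf S^0=\{-1,1\}$. Fix the gravitation $g>0$ and a scatterer density $h:(-\infty,0]\to[0,\infty)$. The position and velocity $(\mathbf X(t),\mathbf V(t))_{t\ge0}$ form a Markov process with generator

$$
\mathbf v\cdot\nabla_{\mathbf x}f-g\frac{\partial f}{\partial v_d}
+h(x_d)\|\mathbf v\|\int_{\mathbf S^{d-1}}\big(f(\mathbf x,\|\mathbf v\|\mathbf u)-f(\mathbf x,\mathbf v)\big)\,\sigma(d\mathbf u).
\tag{1.1}
$$

Thus the particle has acceleration $-g\mathbf e_d$ and is reflected at rate $h(X_d)\|\mathbf V\|$. Each reflection replaces its direction by an independent uniform one. We start the process from $(\mathbf 0,\mathbf 0)$, so that conservation of energy gives $\|\mathbf V\|^2=-2gX_d$.

Following [2], we call $X_d$ *neighborhood recurrent* if for each $y<0$ it visits $[y,0]$ at arbitrarily large times, a.s. We call it *recurrent* if for each $y\le0$ it visits $y$ at arbitrarily large times, a.s. It is *transient* if $X_d(t)\to-\infty$, a.s.

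**Theorem 1.1.** *Let $h(y)=c|y|^\lambda$ with $c>0$ and $\lambda\ge0$.*

1. *For $d=1$, the height $X_d$ is recurrent.*
2. *For $d\in\{2,3\}$, it is neighborhood recurrent but not recurrent.*
3. *For $d\ge4$, it is transient when $\lambda<(d-3)/2$, and it is neighborhood recurrent but not recurrent when $\lambda\ge(d-3)/2$.*

This is [2, Theorem 1.1], together with the case $d\ge4$, $\lambda=(d-3)/2$ left open there. We do not treat the invariance principles that are also proved in [2]. Our argument makes little use of the form of $h$, and it yields the following integral test as well.

**Theorem 1.2.** *Let $h$ be continuous on $(-\infty,0]$, and positive and $C^1$ on $(-\infty,0)$. Suppose that $\sqrt{|y|}\,h(y)\to\infty$ and $\sqrt{|y|}\,h'(y)/h(y)^2\to0$ as $y\to-\infty$. If*

$$
\int_{-\infty}^{-1}\frac{h(y)}{|y|^{(d-1)/2}}\,dy
\tag{1.2}
$$

*is finite, then $X_d$ is transient. Otherwise $X_d$ is neighborhood recurrent, and it is recurrent exactly when $d=1$.*

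The integrand in (1.2) is the scale density of the limiting diffusion found in [2].

Our approach combines two classical ideas. The first is to decide recurrence by means of a supermartingale; see [8, 10]. The second is to add small correctors to a test function so as to cancel the effect of a rapidly changing variable. This is the perturbed test function method [11, 12], which Blankenship and Papanicolaou [1] applied to Lyapunov functions. Corrected Lyapunov functions are used for Markov chains on half-strips and for stochastic billiards in [9, 4]. It is remarked in [7] that the general theory of transport processes can be adapted to give diffusion limits for random flights in a field. What we add is an explicit function that decides recurrence for (1.1).

Section 2 reduces the problem to the velocity process and explains the method. Section 3 contains the two lemmas we need, and Section 4 proves Theorem 1.1. Section 5 deduces Theorem 1.2, and an appendix covers specular reflection.

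## 2. An overview of the method

Put $\mathbf W=-\mathbf V/g$ and $R=\|\mathbf W\|$, so that

$$
X_d=-gR^2/2. \tag{2.1}
$$

Then $\mathbf W$ is itself a Markov process. It moves at unit speed in the direction $\mathbf e_d$, and at rate $\nu(R)$ it jumps to a uniform point of the sphere of radius $R$, where

$$
\nu(r)=gr\,h(-gr^2/2).
$$

In Theorem 1.1, $\nu(r)$ is a positive multiple of $r^{2\lambda+1}$. We will use only that $\nu$ is continuous on $[0,\infty)$, positive and $C^1$ on $(0,\infty)$, and satisfies

$$
\nu(r)\to\infty\quad\text{and}\quad \frac{r\nu'(r)}{\nu(r)^2}\to0\qquad\text{as }r\to\infty. \tag{2.2}
$$

Reflections do not change $R$, so $|R(t)-R(s)|\le|t-s|$. In particular, the reflection rate is bounded on bounded time intervals and reflections do not accumulate. We write $\mathbb P_{\mathbf w}$ for the law of $\mathbf W$ started from $\mathbf w\in\mathbb R^d$.

The generator of $\mathbf W$ is

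$$
Lf(\mathbf w)=\partial_df(\mathbf w)+\nu(r)\big(\bar f(r)-f(\mathbf w)\big),\qquad r=\|\mathbf w\|,
$$

where $\partial_d=\partial/\partial w_d$ and $\bar f(r)=\int f(r\mathbf u)\,\sigma(d\mathbf u)$. We use two standard facts about piecewise deterministic processes [5]. The process $\mathbf W$ is strong Markov, and

$$
f(\mathbf W(t))-\int_0^tLf(\mathbf W(s))\,ds\quad\text{is a martingale for every } f\in C^1_c(\mathbb R^d). \tag{2.3}
$$

We will construct a function $F$ with $F>0$ and $LF\le0$ outside a ball. At infinity it will tend to $\infty$ or to $0$, according as

$$
I=\int_1^\infty\nu(s)s^{1-d}\,ds
$$

is infinite or finite. Optional stopping then decides whether $\mathbf W$ returns to the ball.

### 2.1. Motion in one dimension

The case $d=1$ suggests what to try. Away from the origin, $L$ maps $\int_1^{|w|}\nu(s)\,ds$ to $\nu(|w|)\operatorname{sgn}w$, and it maps $\operatorname{sgn}w$ to $-\nu(|w|)\operatorname{sgn}w$. So the sum of these two functions is annihilated by $L$.

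In higher dimensions the sign is replaced by the direction cosine $w_d/\|\mathbf w\|$. This changes during a flight, and we need one more term to cancel the effect.

## 3. The general model

### 3.1. The basic estimate

For $\mathbf w\ne\mathbf 0$, write $r=\|\mathbf w\|$ and $u=w_d/r$. All limits and error terms in this subsection refer to $r\to\infty$ and are uniform in $u$.

**Lemma 3.1.** *For $a>0$, the function*

$$
f_a(\mathbf w)=\int_1^r\nu(s)s^{1-a}\,ds+u\,r^{1-a}-\frac{a\,u^2}{r^a\nu(r)}
$$

*satisfies $Lf_a=(1-a/d)\,r^{-a}+o(r^{-a-1})$.*

*Proof.* We have $\partial_dr=u$ and $\partial_du=(1-u^2)/r$, and the spherical averages of $u$ and $u^2$ are $0$ and $1/d$. Hence $L$ maps the three terms of $f_a$ to

$$
\nu u\,r^{1-a},\qquad (1-au^2)r^{-a}-\nu u\,r^{1-a},\qquad a\Big(u^2-\frac1d\Big)r^{-a}-a\,\partial_d\Big(\frac{u^2}{r^a\nu}\Big),
$$

respectively. Apart from the last derivative, these add up to $(1-a/d)r^{-a}$. By (2.2),

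$$
\partial_d\Big(\frac{u^2}{r^a\nu}\Big)=r^{-a-1}\left(\frac{2u-(a+2)u^3}{\nu}-u^3\,\frac{r\nu'}{\nu^2}\right)=o(r^{-a-1}).\qquad\square
$$

**Proposition 3.2.** *There are $A>0$ and $F\in C^1(\mathbb R^d\setminus\{\mathbf 0\})$ such that $F>0$ and $LF\le0$ on $\{r\ge A\}$, with $F\to\infty$ if $I=\infty$ and $F\to0$ if $I<\infty$.*

*Proof.* For either choice of sign, Lemma 3.1 gives

$$
L(f_{d+1}\pm f_d)=-\frac1d\,r^{-d-1}+o(r^{-d-1}),
$$

which is negative for large $r$.

If $I=\infty$, take $F=f_{d+1}+f_d$. Then $F\ge\int_1^r\nu(s)s^{1-d}\,ds-O(1)\to\infty$.

If $I<\infty$, then $d\ge3$ because $\nu\to\infty$. Take $F$ to be $f_{d+1}-f_d$ plus the constant $\int_1^\infty\nu(s)(s^{1-d}-s^{-d})\,ds$. Then

$$
F=\int_r^\infty\nu(s)\big(s^{1-d}-s^{-d}\big)\,ds+O(r^{1-d})\to0.
$$

For large $r$, the interval $[r,2r]$ alone contributes at least $2^{-d}r^{2-d}$ to this integral. This dominates the error term, so $F>0$. $\square$

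### 3.2. Motion at bounded depth

**Lemma 3.3.**

(a) *From any starting point, $\limsup_{t\to\infty}R(t)=\infty$, a.s.*

(b) *From any starting point, a.s. on the event $\{\liminf_{t\to\infty} R(t)<\infty\}$ we have $\liminf_{t\to\infty} R(t)=0$. If $d=1$, then a.s. on this event $R$ vanishes at arbitrarily large times.*

(c) *If $d\ge2$ and $\mathbf W(0)=\mathbf 0$, then $R(t)>0$ for all $t>0$, a.s.*

*Proof.* Fix an integer $n\ge1$ and let $E_n$ be the event that $R\le n$ at arbitrarily large times. Suppose that a closed set $K\subset[0,\infty)$ satisfies

$$
p:=\inf_{\|\mathbf w\|\le n}\mathbb P_{\mathbf w}(R\text{ visits }K\text{ by time }7n)>0. \tag{3.1}
$$

Then $R$ visits $K$ at arbitrarily large times, a.s. on $E_n$. Indeed, let $S_0=0$ and $S_{j+1}=\inf\{t\ge S_j+7n:R(t)\le n\}$. These times are finite on $E_n$. By the strong Markov property, for $i,k\ge1$, the probability that $E_n$ occurs and $R$ avoids $K$ during $[S_i,S_{i+k}]$ is at most $(1-p)^k$. Now let $k\to\infty$.

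We verify (3.1) for two sets. Let $M=\max_{[0,8n]}\nu$ and $m=\min_{[n,4n]}\nu>0$. If $\|\mathbf w\|\le n$, the reflection rate is at most $M$ up to time $7n$.

(a) With probability at least $e^{-3nM}$ there is no reflection by time $3n$, and then $R(3n)=\|\mathbf w+3n\mathbf e_d\|\ge2n$. So (3.1) holds for $K=[2n,\infty)$. Hence the event $\{\sup_tR(t)\le n\}$ has probability zero for every $n$.

(b) For $t\in[2n,3n]$ we have $n\le\|\mathbf w+t\mathbf e_d\|\le4n$. The first reflection therefore occurs in this time interval with probability at least $nm\,e^{-3nM}$. It sends $\mathbf W$ to $\rho\mathbf U$, where $\rho\le4n$ and $\mathbf U$ is an independent uniform direction. Given all this, with probability at least $e^{-4nM}$ there is no reflection in the next $\rho$ units of time, at the end of which $R=\rho\|\mathbf U+\mathbf e_d\|$. So for $K=[0,\varepsilon]$,

$$
p\ge nm\,e^{-7nM}\,\sigma\{\mathbf u:4n\|\mathbf u+\mathbf e_d\|\le\varepsilon\}.
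$$

This is positive for every $\varepsilon>0$, and also for $\varepsilon=0$ when $d=1$. Since $\{\liminf R<\infty\}=\bigcup_nE_n$, the claim follows.

(c) Until the first reflection, $\mathbf W(t)=t\mathbf e_d$. A reflection at which $R>0$ a.s. gives $W_1$ a nonzero value. As $d\ge2$, this value is kept throughout the ensuing flight, so $R>0$ up to and including the next reflection. The claim follows by induction. $\square$

## 4. Power function scatterer density: proof of the main result

*Proof of Theorem 1.1.* Take $A$ and $F$ from Proposition 3.2. For $b\ge A$, put

$$
\tau_b=\inf\{t\ge0:R(t)=b\},\qquad F_*(b)=\min_{\|\mathbf w\|=b}F(\mathbf w)>0.
$$

Let $A<\|\mathbf w\|<B$. By Lemma 3.3(a), $\tau_B$ is finite $\mathbb P_{\mathbf w}$-a.s. Apply (2.3) to a function that agrees with $F$ near the shell $\{A\le r\le B\}$. Since reflections preserve $R$, this shows that $F(\mathbf W(t\wedge\tau_A\wedge\tau_B))$ is a bounded supermartingale. Letting $t\to\infty$ gives

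$$
F_*(A)\,\mathbb P_{\mathbf w}(\tau_A<\tau_B)+F_*(B)\,\mathbb P_{\mathbf w}(\tau_B<\tau_A)\le F(\mathbf w). \tag{4.1}
$$

Suppose that $I=\infty$. By (4.1),

$$
\mathbb P_{\mathbf w}(\tau_A=\infty)\le F(\mathbf w)/F_*(B)\to0\qquad\text{as }B\to\infty.
$$

The Markov property at integer times now gives $\liminf R\le A$, $\mathbb P_{\mathbf 0}$-a.s. By Lemma 3.3, $\liminf R=0$ and $\limsup R=\infty$, so the continuous process $R$ visits every positive level at arbitrarily large times. By the same lemma, it also visits $0$ at arbitrarily large times if $d=1$, and it never returns to $0$ if $d\ge2$. In view of (2.1), $X_d$ is neighborhood recurrent, and it is recurrent exactly when $d=1$.

Suppose that $I<\infty$. Since $\tau_B\ge B-\|\mathbf w\|$, letting $B\to\infty$ in (4.1) gives $\mathbb P_{\mathbf w}(\tau_A<\infty)\le F(\mathbf w)/F_*(A)$ whenever $\|\mathbf w\|>A$. Now start from $\mathbf 0$ and apply the strong Markov property at the finite time $\tau_B$, for $B>A$. We obtain

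$$
\mathbb P_{\mathbf 0}\Big(\liminf_{t\to\infty}R(t)<A\Big)\le\frac{\max_{\|\mathbf w\|=B}F(\mathbf w)}{F_*(A)}\to0\qquad\text{as }B\to\infty.
$$

Thus $\liminf R\ge A>0$ a.s., and Lemma 3.3(b) forces $\liminf R=\infty$. So $X_d$ is transient.

Finally, for $h(y)=c|y|^\lambda$ the integral $I$ is a positive multiple of $\int_1^\infty s^{2\lambda+2-d}\,ds$. It diverges exactly when $\lambda\ge(d-3)/2$, which holds for every $\lambda\ge0$ if $d\le3$. This proves all three assertions. $\square$

## 5. More general densities: Theorem 1.2

*Proof of Theorem 1.2.* The function $\nu$ is continuous on $[0,\infty)$, and positive and $C^1$ on $(0,\infty)$. With $y=-gr^2/2$, we have

$$
\nu(r)=\sqrt{2g|y|}\,h(y),\qquad \frac{r\nu'(r)}{\nu(r)^2}=\frac1{\nu(r)}-\sqrt{\frac{2|y|}{g}}\,\frac{h'(y)}{h(y)^2}.
$$

So (2.2) holds, and everything before the last paragraph of Section 4 applies unchanged. The same substitution gives

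$$
I=(g/2)^{(d-1)/2}\int_{-\infty}^{-g/2}h(y)\,|y|^{-(d-1)/2}\,dy,
$$

which is finite exactly when (1.2) is. $\square$

## Appendix. Reflection direction

Let $d\ge2$. It is shown in the appendix of [2] that specular reflection from a sphere gives a uniform direction only when $d=3$. The expectation is expressed there that the true reflection law leads to the same qualitative behavior. We confirm this for recurrence and transience.

Under the true law, the direction $\mathbf u$ is replaced by

$$
\mathbf u'=\mathbf u\cos\Theta+\boldsymbol\xi\sin\Theta .
$$

Here $\boldsymbol\xi$ is a uniform unit vector orthogonal to $\mathbf u$, and $\Theta=2\arccos\|\mathbf b\|$, where the impact parameter $\mathbf b$ is uniform in the unit ball of $\mathbb R^{d-1}$. The angle $\Theta$ is independent of $\boldsymbol\xi$.

**Proposition A.1.** *Theorems 1.1 and 1.2 hold for this reflection law.*

*Proof.* Put $\gamma_1=1-\mathbb E\cos\Theta>0$ and $\gamma_2=\frac d{d-1}\mathbb E\sin^2\Theta>0$. Since $\mathbb E\xi_d=0$ and $\mathbb E\xi_d^2=(1-u_d^2)/(d-1)$,

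$$
\mathbb E[u_d']-u_d=-\gamma_1u_d,\qquad \mathbb E[(u_d')^2]-u_d^2=\gamma_2\Big(\frac1d-u_d^2\Big).
$$

Multiply the first term of $f_a$ by $\gamma_1$ and divide the third by $\gamma_2$. The cancellations in Lemma 3.1 then occur as before, and Proposition 3.2 follows with its integrals multiplied by $\gamma_1$.

The angle $\Theta$ has a positive density on $(0,\pi)$, so the law of $\mathbf u'$ is equivalent to $\sigma$. In particular, $u_1'\ne0$ a.s. By rotation invariance and compactness of the sphere, the probability that $\mathbf u'$ lies in a given cap of positive radius has a positive lower bound independent of $\mathbf u$. These are the only properties of the reflection direction used in Lemma 3.3. Sections 4 and 5 need no change. $\square$
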